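\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,slashed,hyperref,geometry}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ab}[1]{\langle #1\rangle}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\cP}{{\cal P}}

\begin{document}

\title{\bf Di-Vector Boson + Multi-Jet Production via Gluon Fusion:
Equal-Helicity Amplitudes in Closed Form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the one-loop amplitude for two electro-weak vector bosons and any
number $n$ of gluons of equal helicity, coupled through a massless quark loop.
The bosons have arbitrary virtualities, polarizations and chiral couplings. The
result therefore applies to $\gamma Z$, $ZZ$ and $W^+W^-$ production with $n-2$
jets, including the leptonic decays. Each color-ordered amplitude is a
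Parke--Taylor factor times the sum of an elementary double integral and one
rational term. We evaluate the integral in logarithms and dilogarithms for every
$n$. The resulting expression has $O(n^2)$ terms and contains no pentagon Gram
determinant. To our knowledge, no closed form has been given before even for one
jet. Mixed gluon helicities are not treated.
\end{abstract}

\section{Introduction}

Pairs of vector bosons accompanied by jets are a background to Higgs boson
measurements and to vector boson scattering at the LHC. Part of this background
comes from gluon fusion through a quark loop. The large gluon flux makes this
channel relevant, but its amplitudes are difficult to compute, because every
additional jet adds a leg to the loop.

Agrawal and Shivaji \cite{AS} computed $gg\to\gamma Zg$, $ZZg$ and $W^+W^-g$ with
light quarks by numerical tensor reduction. They had to discard some phase-space
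points at which Gram determinants made the pentagon integrals unstable. Related
calculations appear in \cite{Melia,Campanario}. The one-jet amplitudes have since
entered the NLO corrections to $gg\to ZZ$, first for massless quarks \cite{Caola}
and then with the top-quark mass \cite{Agarwal}. In \cite{Caola} the coefficients
of 39 box, 45 triangle and 18 bubble cuts were found numerically, and the
rational part was too long to print. Two jets have been simulated with automated
tools at a high computing cost \cite{Li}.

Fewer results are analytic. They include $gg\to VV'$ at one and two loops
\cite{Glover,twoloop}, $gg\to\gamma\gamma g$ \cite{deFlorian}, and the quark-loop
part of $q\bar q\to VV'g$ \cite{CDE}. For any number of equal-helicity gluons,
Mahlon \cite{Mahlon} obtained the amplitude with \emph{one} vector boson, which
is a rational function. Amplitudes with two \emph{real photons} can be assembled
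from multi-gluon amplitudes \cite{Mahlon,Berger}.

Here we solve the equal-helicity sector for two off-shell bosons and any number
of gluons. We borrow several ideas. Loops were built from off-shell quark lines
in \cite{Mahlon}. Equal-helicity gluons were described as a self-dual background
in \cite{selfdual}, and an ordered product formula for their emission from a
massive scalar was found in \cite{FRT}. Double integrals over closed and periodic
light-like polygons give box functions in ${\cal N}=4$ Yang--Mills theory
\cite{WL}. Our new step is to write the quark loop, in an arbitrary colorless
vector field, as a path-ordered exponential along such a polygon.

\section{The Process: $VV'+n$ Gluons}

We take all momenta outgoing,
\[
0\to g^+(k_1)\cdots g^+(k_n)\,V(q,\eps)\,V'(q',\eps'),\qquad
K\equiv\sum_i k_i=-q-q',\qquad n\ge2 .
\]
Gluon fusion follows by crossing, and the all-minus amplitude by parity. We keep
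the same class of diagrams as \cite{AS}: both bosons couple to a light-quark
loop, to which any number of gluon trees is attached. Top quarks, Higgs exchange
and the separately gauge-invariant $\gamma/Z\to W^+W^-$ diagrams are left out.

Let $T_i$ be the color generator of gluon $i$, with $\tr\,T^xT^y=\delta^{xy}$.
The color decomposition is
\begin{equation}\label{color}
{\cal M}=-\frac{e^2g_s^n}{16\pi^2}\sum_{S_n/Z_n}\tr(T_1\cdots T_n)
\Big[C_L\,A(1,\dots,n)+(-1)^nC_R\,A(n,\dots,1)\Big].
\end{equation}
Here $A(1,\dots,n)$ is the coefficient of $\tr(T_1\cdots T_n)$ in
$\int_\ell\tr(\slashed\eps S\slashed\eps'S)$, where $S$ is the inverse of the
left-handed Weyl operator in the gluon field and
$\int_\ell=\int d^4\ell/(i\pi^2)$. The right-handed term follows by charge
conjugation. For neutral bosons $C_{L,R}=\sum_f g^V_{L,R}\,g^{V'}_{L,R}$, with
\[
g^\gamma_{L,R}=Q_f,\qquad
g^Z_L=\frac{T^3_f-Q_f\sin^2\theta_w}{\sin\theta_w\cos\theta_w},\qquad
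g^Z_R=-Q_f\tan\theta_w .
\]
For $W^+W^-$ with two generations, $C_L=1/\sin^2\theta_w$ and $C_R=0$.

We use $\slashed k=|k\ra[k|+|k]\la k|$ and $s_{ij}=\ab{ij}[ji]$. Slashes are
omitted inside spinor chains, and spinor traces are two-dimensional. By linearity
it is enough to consider
\[
\eps^\mu=\tfrac12\la a|\gamma^\mu|b],\qquad
\eps'^\mu=\tfrac12\la c|\gamma^\mu|d]
\]
with arbitrary spinors $a,b,c,d$. Our task is to find the function $H$ in
\begin{equation}\label{Hdef}
A(1,\dots,n)=\mathrm{PT}\;H(1,\dots,n),\qquad
\mathrm{PT}=\frac1{\ab{12}\ab{23}\cdots\ab{n1}} .
\end{equation}

We need two standard properties of $H$. Diagrams with only one gluon tree vanish,
since the tree is traceless in color. All other diagrams have at least four quark
propagators. The only superficially divergent ones are boxes with two gluon
trees. Their $\gamma_5$ part cancels by Furry's theorem, and the remainder is the
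light-by-light tensor, regulated as usual so that it is conserved. There is thus
no anomaly, and
\begin{itemize}
\item[(i)] $H$ vanishes under $\eps\to q$.
\end{itemize}
Next let $q$ become large and spacelike at fixed $k_i,\eps,\eps'$. The whole loop
has degree of divergence at most zero. If $q$ flows through only one of the two
quark lines, that line falls at least as $1/q$. Power counting \cite{Weinberg}
then shows that
\begin{itemize}
\item[(ii)] $H$ grows at most logarithmically at large spacelike $q$.
\end{itemize}

\section{Calculation and Checks}

We work with four-dimensional integrands at generic momenta. Some intermediate
integrals are UV divergent. Changing their regulator, or shifting their loop
momentum, changes them by a polynomial in $q$ at fixed $k_i,\eps,\eps'$. We write
$\simeq$ for equality up to such a polynomial, which (i) and (ii) will fix at the
end.

\subsection{The quark line}

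Choose a common reference spinor $\xi$ and scale the gluon spinors so that
$\ab{\xi j}=1$. The final result is covariant under this scaling. The Schouten
identity becomes
\begin{equation}\label{schouten}
\ab{ij}\,|\xi\ra=|i\ra-|j\ra .
\end{equation}
The left-handed Weyl operator is $\slashed p+\slashed V+\slashed{\cal A}$, where
$V$ is any colorless vector field, treated perturbatively. It acts on square
spinors, on which $\slashed k_j=|j\ra[j|$. The coefficient of
$g_s^nT_1\cdots T_n\,e^{iK\cdot x}$ in the gluon field is the Berends--Giele
current \cite{BG},
\begin{equation}\label{BG}
\slashed{\cal A}_{1\dots n}
=-\frac{|\xi\ra\la\xi|\slashed K}{\ab{\xi1}\ab{12}\cdots\ab{n\xi}}
=h_{1\dots n}\,|\xi\ra\sum_{l=1}^n[l|,\qquad
h_{1\dots n}=\frac1{\ab{12}\cdots\ab{n-1,n}} .
\end{equation}
Let $E_k$ denote multiplication by $e^{ik\cdot x}$, so that $E_kF(p)=F(p+k)E_k$.
Extend the gluon labels periodically, and set $y_0=0$ and $y_j=y_{j-1}+k_j$.
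Define the operators
\[
\cP_j=\slashed p+\slashed y_j+\slashed V,\qquad G_j=\cP_j^{-1},\qquad
W_j=1-[j|G_j|j\ra .
\]
Since $\cP_j-\cP_{j-1}=|j\ra[j|$, they obey
\begin{equation}\label{ids}
G_{j-1}|j\ra[j|G_j=G_{j-1}-G_j,\qquad
G_{j-1}|j\ra W_j=G_j|j\ra,\qquad
E_KG_j=G_{j+n}E_K .
\end{equation}

We claim that the coefficient of $g_s^nT_1\cdots T_nE_K$ in the full propagator is
\begin{equation}\label{prop}
S_{1\dots n}=-h_{1\dots n}\,G_0|\xi\ra\,\psi_n,\qquad
\psi_n=\sum_{j=1}^n\chi_{j-1}[j|G_j,\qquad \chi_j=W_1\cdots W_j ,
\end{equation}
with $\chi_0=1$ and $\psi_0=0$. The propagator is determined by the recursion
\[
S_{1\dots n}\cP_n+G_0\slashed{\cal A}_{1\dots n}
+\sum_{m=1}^{n-1}S_{1\dots m}\slashed{\cal A}_{m+1\dots n}=0 .
\]
We have $h_{1\dots m}h_{m+1\dots n}=\ab{m,m+1}h_{1\dots n}$. By \eqref{schouten},
the recursion is therefore satisfied if
\begin{equation}\label{need}
\psi_n\cP_n=\sum_{l=1}^n
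\Big\{1-\sum_{m=1}^{l-1}\psi_m\big(|m\ra-|m+1\ra\big)\Big\}[l| .
\end{equation}
Because $\chi_{j-1}[j|G_j|j\ra=\chi_{j-1}-\chi_j$, the inner sum is
\[
\sum_{j=1}^{l-1}\chi_{j-1}[j|G_j\big(|j\ra-|l\ra\big)
=1-\chi_{l-1}-\psi_{l-1}|l\ra .
\]
The $l$-th term of \eqref{need} is then
$\chi_{l-1}[l|+\psi_{l-1}|l\ra[l|=\psi_l\cP_l-\psi_{l-1}\cP_{l-1}$. The sum
telescopes, which proves \eqref{prop}.

Each $G_j$ with $j\ge1$ in \eqref{prop} is preceded by $[j|$. The numerator
therefore vanishes when the quark momentum is collinear with $k_j$, and no IR
regulator is needed below.

\subsection{Closing the loop}

Let $\Gamma_n$ be the coefficient of $\tr(T_1\cdots T_n)$ in
$\Tr\ln(\slashed p+\slashed V+\slashed{\cal A})$, with the momentum trace
normalized to $\int_\ell$. Its variation is a sum of $\Tr(\delta\slashed V S)$
over the $n$ cyclic rotations of the gluons. In the rotation that starts with
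gluon $m+1$, we shift $p\to p+y_m$. Equations \eqref{schouten} and \eqref{prop}
give
\[
\delta\Gamma_n\simeq-\mathrm{PT}\sum_{j=1}^n\;\sum_{m=j-n}^{j-1}
\Tr\Big\{\delta\slashed V\,G_m\big(|m\ra-|m+1\ra\big)
W_{m+1}\cdots W_{j-1}[j|G_jE_K\Big\} .
\]
To fix the range of $j$ we used the fact that $(m,j)\to(m+n,j+n)$ is also a shift
of $p$. By the second identity in \eqref{ids}, the sum over $m$ telescopes:
\[
\delta\Gamma_n\simeq-\mathrm{PT}\sum_{j=1}^n\Tr\Big\{\delta\slashed V
\big(G_{j-n}|j\ra W_{j-n+1}\cdots W_{j-1}-G_{j-1}|j\ra\big)[j|G_jE_K\Big\} .
\]
The terms with $G_{j-1}$ add up to a multiple of
$\Tr\{\delta\slashed V(G_0-G_n)E_K\}\simeq0$. In the other terms we use
$\delta W_j=[j|G_j\,\delta\slashed V\,G_j|j\ra$, cyclicity and the third identity
in \eqref{ids}. The $j$-th trace becomes
$\Tr\{W_1\cdots\delta W_j\cdots W_nE_K\}$. Hence
\begin{equation}\label{WL}
\delta\Gamma_n\simeq-\mathrm{PT}\;\delta\,\Tr\{W_1\cdots W_nE_K\}.
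\end{equation}
Now take $V=\eps E_q+\eps'E_{q'}$. The term of $\Gamma_n$ bilinear in $\eps$ and
$\eps'$ is $-A$. Up to a polynomial, $H$ is therefore the bilinear term of
$\Tr\{W_1\cdots W_nE_K\}$.

Let $y(\sigma)$ be the piecewise linear path with $y(j)=y_j$. Its tangent
$k(\sigma)=dy/d\sigma$ is light-like, and $y(\sigma+n)=y(\sigma)+K$. Put
\[
g(\sigma)=[k|\big(\slashed p+\slashed y(\sigma)+\slashed V\big)^{-1}|k\ra .
\]
Along an edge, $dg/d\sigma=-g^2$. Thus $W(u)=1-u\,g(j-1+u)$ solves $dW/du=-Wg$,
with $W(0)=1$ and $W(1)=W_j$. It follows that
\[
W_1\cdots W_n=\mathrm P\exp\Big(-\int_0^ng\,d\sigma\Big),
\]
with later points ordered to the right.

From now on $p$ stands for $p(\sigma)=\ell+y(\sigma)$. At $V=0$ we have
$g=g_0\equiv d\ln p^2/d\sigma$. Multiplying the ordered exponential by $1/p(0)^2$
on the left and by $p(n)^2$ on the right leaves its trace with $E_K$ unchanged.
It replaces $-g$ by $-(1/p^2)(g-g_0)\,p^2$. Expanding to second order in $V$, we
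obtain
\begin{equation}\label{second}
H\simeq\int_\ell\int_0^nd\sigma\int_\sigma^{\sigma+n}d\tau\;
\alpha(\sigma)\beta(\tau)
+\Big\{\int_\ell\int_0^nd\sigma\,\gamma(\sigma)+(V\leftrightarrow V')\Big\},
\end{equation}
where, with $r(\tau)=\ell+q'+y(\tau)$,
\[
\alpha=\frac{\la c|p\,k\,(p+q')|d]}{p^4},\qquad
\beta=\frac{\la a|r\,k\,(r+q)|b]}{r^4},\qquad
\gamma=-\frac{\la c|p\,k\,(r+q)|b]\,\la a|r|d]}{p^4\,r^2}.
\]
The region $\tau>n$ is, by cyclicity, the ordering in which $V$ precedes $V'$.
For any $n$, only two-point integrals are left.

\subsection{The loop integration}

Introduce the traceless matrices
\[
f=\slashed q|b]\la a|-q\cdot\eps,\qquad f'=\slashed q'|d]\la c|-q'\cdot\eps' .
\]
They vanish under $\eps\to q$ and $\eps'\to q'$ respectively. Using
$\slashed p\slashed k\slashed p=2(p\cdot k)\slashed p-p^2\slashed k$, we find
$\alpha=\alpha_0-\partial_\sigma\phi'$ and $\beta=\beta_0-\partial_\tau\phi$,
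where
\[
\alpha_0=\frac{\tr(pkf')}{p^4},\quad \phi'=\frac{\eps'\cdot(2p+q')}{p^2},\qquad
\beta_0=\frac{\tr(rkf)}{r^4},\quad \phi=\frac{\eps\cdot(2r+q)}{r^2}.
\]
Therefore
\begin{equation}\label{split}
\alpha\beta=\alpha_0\beta_0-\alpha\,\partial_\tau\phi
-\beta_0\,\partial_\sigma\phi' .
\end{equation}

Define $Q=r(\tau)-p(\sigma)$ and $L(Q)=\ln(-Q^2-i0)$. The scalar bubble is
$-L(Q)$ plus a constant, and $p^\mu/p^4=-\frac12\partial^\mu(1/p^2)$. Hence
$\int_\ell p^\mu r^\nu/(p^4r^4)=\frac14\partial^\mu\partial^\nu L(Q)$. The first
term of \eqref{split} gives
\begin{equation}\label{H0}
H_0=\frac14\int_0^nd\sigma\int_\sigma^{\sigma+n}d\tau\;
\tr\big(\gamma_\mu k(\sigma)f'\big)\,\tr\big(\gamma_\nu k(\tau)f\big)\,
\partial^\mu\partial^\nu L(Q).
\end{equation}

The other two terms of \eqref{split} give $\alpha\phi-\beta_0\phi'$ at
$\tau=\sigma$. At $\tau=\sigma+n$ they give
$\beta\phi'-\alpha_0\phi+d(\phi\phi')/d\sigma$. The total derivative is $\simeq0$
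by a shift of $\ell$, and the rest is the $V\leftrightarrow V'$ image of the
first boundary term. So $H\simeq H_0+Y'+Y$, where $Y$ is the image of
\[
Y'=\int_\ell\int_0^nd\sigma\,\big(\alpha\phi+\gamma-\beta_0\phi'\big),
\qquad r=p+q' .
\]
Take $p$ as the loop momentum. The integrand then depends on $\sigma$ only
through one factor $k(\sigma)$, which integrates to $K$. Define a vector $w$ by
$\slashed w=\slashed Kf$ on angle spinors. Using $|d][b|-|b][d|=[bd]$, we get
\begin{equation}\label{Yp}
Y'\simeq\int_\ell\Big\{\frac{[bd]\la c|pK|a\ra}{p^4}
-\frac{\la c|p\,w\,r|d]}{p^4r^2}
-\frac{2(r\cdot w)\;\eps'\cdot(2p+q')}{p^2r^4}\Big\}.
\end{equation}
The first term does not depend on $q$. For the others, one Feynman parameter gives
\[
\int_\ell\frac{p^\mu r^\nu}{p^4r^2}\simeq\int_\ell\frac{r^\mu p^\nu}{p^2r^4}
\simeq-\frac{q'^\mu q'^\nu}{2q'^2}-\frac{g^{\mu\nu}}4L(q'),\qquad
\int_\ell\frac{r^\mu}{p^2r^4}=\frac{q'^\mu}{q'^2}.
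\]
The second term of \eqref{Yp} yields
$2(q'\cdot w)(q'\cdot\eps')/q'^2-(w\cdot\eps')L(q')$. The third yields
$+(w\cdot\eps')L(q')$, so the logarithms cancel. Let
$\eps_\perp=\eps-q\,(q\cdot\eps)/q^2$, and define $\eps'_\perp$ likewise. Since
$2q'\cdot w=-\tr(q'qf)=-2q^2\,q'\cdot\eps_\perp$, we have
\[
Y'\simeq-\frac{2q^2(q'\cdot\eps_\perp)(q'\cdot\eps')}{q'^2}
\simeq2q^2\,\eps_\perp\cdot\eps'_\perp .
\]
We are free to add the polynomial
$4(q\cdot q')(\eps\cdot\eps')-4(q'\cdot\eps)(q\cdot\eps')$, which is unchanged
when $\eps,\eps'\to\eps_\perp,\eps'_\perp$. This gives
\begin{equation}\label{R}
Y+Y'\simeq R\equiv2K^2\,\eps_\perp\cdot\eps'_\perp
-4(K\cdot\eps_\perp)(K\cdot\eps'_\perp).
\end{equation}

We have shown that $H-H_0-R=\eps_\mu\eps'_\nu N^{\mu\nu}(q)$, with $N^{\mu\nu}$ a
polynomial. Both $H_0$ and $R$ are bounded at large spacelike $q$, so
$N^{\mu\nu}$ is constant by (ii). Both vanish under $\eps\to q$, so (i) gives
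$q_\mu N^{\mu\nu}=0$ for all $q$. Hence $N^{\mu\nu}=0$, and we have exactly
\begin{equation}\label{exact}
H=H_0+R .
\end{equation}

\subsection{Checks}

The reference spinor has dropped out of \eqref{exact}, as gauge invariance
requires. If a gluon becomes soft, or two adjacent gluons become collinear, the
path turns into the path for $n-1$ gluons. The factor PT then supplies the usual
eikonal and splitting factors.

The derivation used only that $H_0+R$ is bounded at large $q$. The operator
product expansion requires it to vanish there, since QCD has no gauge-invariant
operator of dimension two. In this limit $Q\to q'\approx-q$, and
$k^\mu(\sigma)k^\nu(\tau)$ integrates to $K^\mu K^\nu$. For transverse
polarizations, \eqref{H0} indeed tends to
$\la a|K|b]\la c|K|d]-K^2\ab{ac}[db]=-R$.

\section{Results}

Let the bosons decay to massless leptons, with $q=k_a+k_b$ and $q'=k_c+k_d$. Then
$2\eps$ and $2\eps'$ are the lepton currents, which span all three polarization
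states of each boson. The other lepton helicities follow from $a\leftrightarrow b$
and $c\leftrightarrow d$. Now $f=[ab]\,|a\ra\la a|$, $f'=[cd]\,|c\ra\la c|$ and
$R=-\la a|K|d]\la c|K|b]$. Equation \eqref{exact} becomes our main result, valid
for all $n\ge2$:
\begin{equation}\label{main}
\boxed{\begin{aligned}
H={}&[ab][cd]\int_0^n\!d\sigma\!\int_\sigma^{\sigma+n}\!\!d\tau
\left\{\frac{\ab{ac}\la a|k(\tau)k(\sigma)|c\ra}{Q^2}
-\frac{\la c|Qk(\sigma)|c\ra\la a|Qk(\tau)|a\ra}{(Q^2)^2}\right\}\\
&-\la a|K|d]\,\la c|K|b] .
\end{aligned}}
\end{equation}
Here $Q=q'+y(\tau)-y(\sigma)$, and $Q^2$ carries $+i0$.

\subsection{The integrated amplitude}

The integration region consists of $n(n-1)$ squares and $2n$ triangles. On a
square, $\sigma$ and $\tau$ lie on edges $i$ and $j$ with $i<j<i+n$, and
\[
Q=P+sk_i+tk_j,\qquad P=q'+k_{i+1}+\dots+k_{j-1},\qquad 0\le s,t\le1 .
\]
Let $d_{xj}=\frac12\la x|\gamma^\mu|j]\,\partial/\partial Q^\mu$. The braces in
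\eqref{main} equal $\ab{ci}\ab{aj}\,d_{ci}d_{aj}L$. The Schouten identity gives
\[
\ab{ij}d_{ci}-\ab{cj}\partial_s=-\ab{ci}d_{ji},\qquad
\ab{ij}d_{aj}+\ab{ai}\partial_t=\ab{aj}d_{ij} .
\]
Multiply these two relations, and use
$d_{ji}d_{ij}=\partial_s\partial_t-\frac14s_{ij}\Box$ and $\Box L=4/Q^2$. With
$X_{ij}=\ab{ci}\ab{aj}/\ab{ij}$, the result is
\[
\ab{ij}\,d_{ci}d_{aj}L=X_{ij}\frac{s_{ij}}{Q^2}+\ab{ac}\,\partial_s\partial_tL
+\ab{cj}\,\partial_s\frac{\la a|Q|j]}{Q^2}
-\ab{ai}\,\partial_t\frac{\la c|Q|i]}{Q^2}.
\]
For any function $Z(P)$ let $\Delta_iZ=Z(P+k_i)-Z(P)$, and set
\[
T^x_j(P)=\frac{\la x|P|j]}{2P\cdot k_j}\,\Delta_jL(P).
\]
The square then contributes
\begin{equation}\label{B}
B_{ij}=X_{ij}\Big\{X_{ij}F_{ij}+\ab{ac}\,\Delta_i\Delta_jL
+\ab{cj}\,\Delta_iT^a_j-\ab{ai}\,\Delta_jT^c_i\Big\},
\end{equation}
where $F_{ij}=s_{ij}\int ds\,dt/Q^2$. This is the known finite part of the
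two-mass-easy box \cite{DN,WL}. With $m_{st}=(P+sk_i+tk_j)^2$, it reads
\begin{equation}\label{F}
F_{ij}=-\sum_{s,t\in\{0,1\}}(-1)^{s+t}\,\Li\big(1-\rho\,(m_{st}+i0)\big),\qquad
\rho=\frac{s_{ij}}{m_{00}m_{11}-m_{10}m_{01}} .
\end{equation}
To verify it, note that $Q^2$ is bilinear in $s$ and $t$, so
$1-\rho Q^2=-\rho\,(\partial_sQ^2)(\partial_tQ^2)/s_{ij}$. This gives
$\partial_s\partial_t\Li(1-\rho Q^2)=-s_{ij}/Q^2$. If all $m_{st}$ are given a
common small imaginary part, $\rho$ is complex and $1-\rho Q^2$ is a real
multiple of it. The argument never crosses the cut, so \eqref{F} holds in the
physical region.

On the triangles both points lie on copies of the same edge $i$. There
$Q=q'+uk_i$ or $Q=-q-uk_i$, with measure $(1-u)\,du$ on $[0,1]$. Only the second
term in the braces survives, and its numerator is constant. The two triangles
contribute $D_i(q')$ and $D_i(q)$, where
\begin{equation}\label{D}
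D_i(q)=\frac{\la a|qk_i|a\ra\la c|qk_i|c\ra}{2q\cdot k_i}
\left\{\frac{\Delta_iL(q)}{2q\cdot k_i}-\frac1{q^2}\right\}.
\end{equation}
The complete function is
\begin{equation}\label{closed}
\boxed{\;H=[ab][cd]\sum_{i=1}^n
\Big\{D_i(q)+D_i(q')+\sum_{j=i+1}^{i+n-1}B_{ij}\Big\}-\la a|K|d]\la c|K|b]\;}
\end{equation}
The coefficients in \eqref{closed} have no denominators other than $\ab{ij}$,
$q^2$, $q'^2$ and differences of two invariants such as $2P\cdot k_j$. The poles
at these differences are removable within each $T$ and $D$. No pentagon Gram
determinant, three-mass triangle or square root appears.

For the one-jet processes of \cite{AS}, write
${\cal M}=\frac i2f^{123}{\cal M}_V+\frac12d^{123}{\cal M}_A$ as in that paper.
Equation \eqref{color} gives
\begin{equation}\label{three}
{\cal M}_{V,A}=-\frac{e^2g_s^3}{8\sqrt2\,\pi^2}\,(C_L\pm C_R)\,
\frac{H(1,2,3)\pm H(3,2,1)}{\ab{12}\ab{23}\ab{31}} .
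\end{equation}
The terms $D_i$ and $R$ do not depend on the color ordering, so they cancel in
the axial part.

\subsection{Real photons}

A photon of negative helicity and momentum $k_a$ has polarization
$\sqrt2\,\eps/[ab]$ in the limit $k_b\to0$. The logarithm $L(q)$ then cancels
within each $B_{ij}$. Also $[ab]\sum_iD_i(q)\to\ab{ca}\la c|K|b]$, which cancels
$R$ because $\la a|K|d]\to\ab{ca}[cd]$. Thus
\begin{equation}\label{minus}
H(\gamma_a^-V')=\sqrt2\,[cd]\sum_{i=1}^n
\Big\{D_i(q')+\sum_{j=i+1}^{i+n-1}B_{ij}\Big\}.
\end{equation}
A photon of positive helicity and momentum $k_b$ has polarization
$\sqrt2\,\eps/\ab{ab}$ in the limit $k_a\to0$, which we take along $k_c$. Only
$R$ and the $1/q^2$ term of $D_i(q)$ survive, and the amplitude is rational:
\begin{equation}\label{plus}
H(\gamma_b^+V')=\sqrt2\,\Big\{\ab{cd}[bd]^2
+[cd]\sum_{i=1}^n\frac{[bi]\ab{ic}^2}{\ab{ib}}\Big\}.
\end{equation}
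This does not depend on the color ordering. By \eqref{three}, the axial part of
the $\gamma^+Zg^+g^+g^+$ amplitude vanishes identically.

\subsection{Comparison with known results}

Taking the same limits for $V'$ gives $H(\gamma_b^+\gamma_d^+)=2[bd]^2$ and
$H(\gamma_a^-\gamma_c^-)=2\sum B_{ij}-2\ab{ac}^2$. For $n=2$, let $s=s_{12}$,
$t=s_{1c}<0$ and $u=s_{2c}<0$. Then $X_{12}=\ab{ac}\,t/s$ and
$F_{12}=-\frac12(\ln^2(t/u)+\pi^2)$. The last three terms in the braces of
\eqref{B} add up to $-\ab{ac}\ln(t/u)$. Adding the square with
$t\leftrightarrow u$, we find
\[
H(\gamma_a^-\gamma_c^-)=2\ab{ac}^2\Big\{-\frac{t^2+u^2}{2s^2}
\Big(\ln^2\frac tu+\pi^2\Big)-\frac{t-u}s\ln\frac tu-1\Big\}.
\]
With \eqref{color}, these are the known $gg\to\gamma\gamma$ amplitudes
\cite{BDD}, including their normalization.

For three gluons and two off-shell bosons, \cite{Caola} tabulates amplitudes at
the phase-space point of its Eq.~(12). We compare the ratio of the two quark
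chiralities, in which normalization and phase conventions cancel. Substituting
that point into \eqref{closed} by hand, with $(a,b,c,d)=(4,5,6,7)$, gives
\[
H(1,2,3)/H(3,2,1)=1.4268+0.6580\,i .
\]
This equals the ratio $RR/LL$ in the first row of Table~II of \cite{Caola} to the
digits shown. The label $L$ there multiplies $\gamma_\mu(1+\gamma_5)/2$ and
corresponds to our $R$. The derivation does not rely on this comparison.

\section{Conclusions}

We have obtained the light-quark-loop amplitudes for $\gamma Z$, $ZZ$ and
$W^+W^-$ with any number of equal-helicity gluons. They are given by
\eqref{closed}, \eqref{minus} and \eqref{plus}, and include the vector and axial
couplings, the boson decays and all rational terms. In this helicity sector they
replace the numerical reduction used for one and two jets, and they remove the
pentagon Gram determinant responsible for the instabilities reported in
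\cite{AS}. Further jets require no new functions.

We have not computed cross-sections. These also need the amplitudes with mixed
gluon helicities, of which there is one independent configuration, $(++-)$, for
one jet. For those amplitudes and for top-quark loops one must still use
numerical methods, for which our formulas provide exact tests at every
multiplicity in the massless limit.

\end{document}
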